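\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\hV}{\widehat{\mathcal{V}}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cid}{\stackrel{\mathrm{d}}{\longrightarrow}}
\newcommand{\cip}{\stackrel{\mathrm{P}}{\longrightarrow}}

\title{A Least-Squares Proof of the Limit Theorem\\ for the Distance Standard Deviation}
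\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Edelmann, Richards, and Vogel proved that, under finite second moments, the
empirical distance variance is asymptotically normal and can be Studentized by
the jackknife. An elementary proof of their theorem is given. The estimator is
treated as a residual sum of squares, and both assertions are deduced from one
application of Pythagoras' theorem together with the classical limit theorems
for sample means. No representation as a fourth-order U-statistic is needed, and
neither are the theorems of Hoeffding and Arvesen. The same proof is shown to
apply under moments of order $4/3$, an exponent that cannot be lowered. Short
derivations of the representations and of the axioms of spread in one dimension
are also included.
\end{abstract}

\section{Introduction}\label{sec:intro}

Distance covariance was introduced by Sz\'ekely, Rizzo, and Bakirov \cite{SRB} to
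measure dependence between random vectors. Its theory now includes unbiased
estimation \cite{SR14}, fast computation \cite{HS}, extensions to metric spaces
\cite{Janson,Lyons}, and inference in high dimensions \cite{GFLS}. Edelmann,
Richards, and Vogel \cite{ERV} showed that the distance covariance of a vector
with itself is a measure of spread well suited to heavy-tailed data.

Let $X\in\R^p$ be a random vector with characteristic function $f_X$, and let
$X',X'',X_1,X_2,\ldots$ be independent copies of $X$. We assume throughout that
$\E\|X\|<\infty$. With $c_p=\pi^{(p+1)/2}/\Gamma((p+1)/2)$, the {\it distance
variance} of $X$ is
\[
\V^2(X)=\frac1{c_p^2}\int_{\R^{2p}}
\frac{|f_X(s+t)-f_X(s)f_X(t)|^2}{\|s\|^{p+1}\|t\|^{p+1}}\dd s\dd t,
\]
and its square root $\V(X)$ is the {\it distance standard deviation}. We work with
a standard equivalent form of this definition. If
\[
m(x)=\E\|x-X\|,\qquad k(x,y)=\|x-y\|-m(x)-m(y)+\E\, m(X),
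\]
then
\begin{equation}\label{eq:theta}
\V^2(X)=\E\, k^2(X,X')=:\theta .
\end{equation}
For finite second moments, expanding the square turns \eqref{eq:theta} into the
formula of \cite[Remark 3]{SRB}, which is also the starting point of \cite{ERV}.
For finite first moments, \eqref{eq:theta} is proved in \cite{Janson}.

The main limit theorem of \cite{ERV}, Theorem 2.2 there, asserts that the two usual
estimators of $\V^2(X)$ are asymptotically normal when $\E\|X\|^2<\infty$, and that
they remain so after Studentization by the jackknife. Its proof starts from the
representation, due to Huo and Sz\'ekely \cite{HS}, of the unbiased estimator as a
U-statistic of order four. The kernel is expanded according to the coincidences
among its indices, bounded from both sides, and thereby shown to be
square-integrable. The conclusions are then drawn from Hoeffding's central limit
theorem \cite{Hoeffding} and Arvesen's theorem on the jackknife \cite{Arvesen}.
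The later introductory account of Edelmann, Terzer, and Richards \cite{ETR} also
proceeds through the fourth-order kernel, and it refers to \cite{ERV} for the
moment condition.

In this paper, we prove the theorem without any of these steps. The unbiased
estimator is proportional to the squared norm of a least-squares residual $\tA$.
By Pythagoras' theorem, $\tA$ lies within distance $O_P(\sqrt n)$ of the matrix
with entries $k(X_i,X_j)$. Comparing the norms of the two matrices gives the
asymptotic normality, and comparing the norms of their rows gives the consistency
of the jackknife.

Our two lemmas are known, and we reprove each in a few lines. The bound on $k$ by
the triangle inequality goes back to Lyons \cite{Lyons}; see also Janson
\cite[Section 3]{Janson}. The matrix $\tA$ is the U-centered distance matrix of
Sz\'ekely and Rizzo \cite{SR14}. Its interpretation as a least-squares residual
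is developed by Zhang \cite{Zhang}, who derives exact finite-sample identities from
it; that paper is the closest to ours in method. Replacing distances by their
population-centered versions is a familiar device in high dimensions
\cite{GFLS}, and the double centering of a function of two variables is the
simplest case of Hoeffding's decomposition. What we add is the direct passage from
these facts to the complete theorem, including the jackknife, and the extension
to moments of order $4/3$.

Section \ref{sec:estimator} states the two lemmas and the limit theorem. Sections
\ref{sec:heavy} and \ref{sec:onedim} contain complements, on infinite second moments
and on the univariate results of \cite{ERV}, which the main proof does not use.
Section \ref{sec:discussion} compares the old and new arguments. The proofs are
collected in Appendix \ref{app:proofs}.

\section{The empirical distance variance as a residual sum of squares}
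\label{sec:estimator}

All matrices below are symmetric with zero diagonal. For such a matrix $B=(b_{ij})$
of order $n\ge4$, write $b_{i\cdot}=\sum_j b_{ij}$,
$b_{\cdot\cdot}=\sum_{i,j}b_{ij}$, $\|B\|_F^2=\sum_{i,j}b_{ij}^2$, and
\begin{equation}\label{eq:Q}
Q(B)=\|B\|_F^2-\frac{2}{n-2}\sum_{i=1}^n b_{i\cdot}^2
+\frac{b_{\cdot\cdot}^2}{(n-1)(n-2)} .
\end{equation}
Let $\bX=(X_1,\ldots,X_n)$, and let $A$ have entries $a_{ij}=\|X_i-X_j\|$. The
unbiased and the plug-in estimators studied in \cite{ERV} are, respectively,
\begin{equation}\label{eq:estimators}
\hV_n^2=\frac{Q(A)}{n(n-3)},\qquad
\V_n^2=\frac{\|A\|_F^2}{n^2}-\frac{2}{n^3}\sum_{i=1}^n a_{i\cdot}^2
+\frac{a_{\cdot\cdot}^2}{n^4}.
\end{equation}

For a symmetric function $w$ on $\R^p\times\R^p$, define, whenever the expectations
exist,
\[
w^\circ(x,y)=w(x,y)-\E\,w(x,X)-\E\,w(X,y)+\E\,w(X,X').
\]
We call $w$ {\it centered} if $\E\,w(x,X)=0$ for all $x$. Every $w^\circ$ is
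centered, and in particular so is $k$. We put $w_{ij}=w(X_i,X_j)$ for $i\ne j$,
$w_{ii}=0$, and
\[
M_n(w)=\Big(w_{\cdot\cdot}^2+\sum_{i=1}^n w_{i\cdot}^2\Big)^{1/2}.
\]

\begin{lemma}\label{lem:kernel}
{\rm(i)} For all $x,y\in\R^p$, $|k(x,y)|\le2\min\{m(x),m(y)\}$. In particular,
$k^2(x,y)\le4\,m(x)\,m(y)$ and $\theta<\infty$.

{\rm(ii)} If $w$ is centered and $\E\,w_{12}^2<\infty$, then
$\E\,M_n^2(w)=3n(n-1)\,\E\,w_{12}^2$.
\end{lemma}

A matrix is {\it additive} if its off-diagonal entries have the form $u_i+u_j$. Let
$\widetilde B$ be the residual of $B$ after orthogonal projection, with respect to
$\|\cdot\|_F$, onto the space of additive matrices.

\begin{lemma}\label{lem:ls}
For every $B$, $Q(B)=\|\widetilde B\|_F^2$, and the rows of $\widetilde B$ sum to zero.
In particular, $Q(B)$ does not change when an additive matrix is added to $B$.
\end{lemma}

The asymptotic variance is defined in \cite{ERV} by
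\begin{equation}\label{eq:gamma}
\gamma=16\,\E\,h_1^2(X),\qquad h_1(x)=\E\,h(x,X_2,X_3,X_4)-\theta,
\end{equation}
where $h(X_1,\ldots,X_4)=\hV_4^2$. For a sequence of statistics $T=(T_n)$, the
{\it jackknife estimator} of the asymptotic variance is
\[
J_n(T)=(n-1)\sum_{i=1}^n\Big(T_{n-1}(\bX_{-i})
-\frac1n\sum_{j=1}^nT_{n-1}(\bX_{-j})\Big)^2,
\]
where $\bX_{-i}$ is the sample without $X_i$. Thus $J_n(\hV^2)$ is the estimator
$\widehat\gamma(\bX)$ of \cite{ERV}.

\begin{theorem}[{\cite[Theorem 2.2]{ERV}}]\label{th:main}
Let $\E\|X\|^2<\infty$, and let $T_n$ be either $\hV_n^2$ or $\V_n^2$. Then
$\gamma<\infty$ and, as $n\to\infty$,
\[
\sqrt n\,\big(T_n-\V^2(X)\big)\cid N(0,\gamma),\qquad J_n(T)\cip\gamma .
\]
Consequently, if $\gamma>0$ and $\widehat\gamma$ is either $J_n(\hV^2)$ or
$J_n(\V^2)$, then
\[
\sqrt n\,\big(T_n-\V^2(X)\big)\big/\sqrt{\widehat\gamma}\cid N(0,1).
\]
\end{theorem}

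The condition $\gamma>0$ for Studentization is left implicit in \cite{ERV}, and it
cannot be dropped. If $X$ is Bernoulli with parameter $\frac12$, then
$\V_n^2=4\bar X^2(1-\bar X)^2\le\frac14=\V^2(X)$, so the Studentized statistic is
never positive.

\begin{corollary}[{\cite[Corollary 2.3]{ERV}}]\label{cor:sd}
In the setting of Theorem \ref{th:main}, let $\V(X)>0$ and put
$\xi=\gamma/(4\V^2(X))$. Then
$\sqrt n\,(\sqrt{T_n}-\V(X))\cid N(0,\xi)$ and $J_n(\sqrt T)\cip\xi$. If $\gamma>0$,
the corresponding Studentized statistic converges in distribution to $N(0,1)$.
\end{corollary}

\section{The empirical distance variance under infinite second moments}
\label{sec:heavy}

Second moments enter the proof of Theorem \ref{th:main} only through the three
estimates in \eqref{eq:inputs}, each of which holds with room to spare. Verifying
them under a weaker assumption gives the following result.

\begin{theorem}\label{th:43}
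Theorem \ref{th:main} and Corollary \ref{cor:sd} remain valid if the assumption
$\E\|X\|^2<\infty$ is replaced by $\E\|X\|^{4/3}<\infty$.
\end{theorem}

This covers, for instance, the $t_\nu$-distributions with $\nu>4/3$. The exponent
$4/3$ is classical as a condition on the kernel of a U-statistic of order two
\cite{KB}, and the truncation in our proof is the usual one. For the distance
variance, no smaller exponent suffices.

\begin{example}\label{ex:pareto}
Let $\PP(X>x)=x^{-4/3}$ for $x\ge1$. Then $\E X^q<\infty$ for all $0<q<4/3$, but
$\gamma=\infty$.
\end{example}

\section{Representations of the distance variance in one dimension}
\label{sec:onedim}

Formula \eqref{eq:theta} also leads quickly to Corollary 4.3 and Theorems 5.1 and 5.2
of \cite{ERV}. The tools are again known ones: the integral form of $k$ used by
Bergsma \cite{Bergsma}, integral formulas for spacings \cite{JB}, and the quantile
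coupling that underlies the comparison of spacings in \cite{Bart}. Used in this
order, they require no conditioning on ranks and no separate treatment of ties.

Let $X$ be real-valued with distribution function $F$. Put $\bar F=1-F$ and
$\Delta(X)=\E|X-X'|$, and let $X_{1:n}\le\cdots\le X_{n:n}$ be the order statistics of
$\bX$.

\begin{proposition}\label{prop:onedim}
If $\E|X|<\infty$, then
\begin{align}
\V^2(X)&=8\iint_{s<t}F^2(s)\bar F^2(t)\dd s\dd t
=\tfrac23\,\E\big[(X_{3:4}-X_{2:4})^2\big],\label{eq:rep1}\\
\Delta^2(X)-\V^2(X)&=8\,\E\big[(X-X')_+(X''-X)_+\big]\notag\\
&=\tfrac43\,\E\big[(X_{2:3}-X_{1:3})(X_{3:3}-X_{2:3})\big].\label{eq:rep2}
\end{align}
Moreover, $\V^2(X)\le\min\{\Delta^2(X),\Var(X)\}$, and $\V$ is a measure of spread:
it is nonnegative, $\V(a+bX)=|b|\V(X)$, and $\V(X)\le\V(Y)$ whenever $Y$ is integrable
and its distribution function $G$ satisfies
$F^{-1}(\beta)-F^{-1}(\alpha)\le G^{-1}(\beta)-G^{-1}(\alpha)$ for
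$0<\alpha\le\beta<1$.
\end{proposition}

\section{Discussion}\label{sec:discussion}

The proof of Theorem \ref{th:main} works directly from the definitions
\eqref{eq:estimators}, and the only limit theorems it needs concern means of i.i.d.\
real random variables. The function $h$ appears only to check that our variance
agrees with \eqref{eq:gamma}. The proof also gives simple expressions for the
quantities involved: $\gamma=4\Var\big(\E[k^2(X,X')\mid X]\big)$, and by
\eqref{eq:jack} the jackknife estimator is a multiple of the sample variance of the
squared row norms of $\tA$.

The least-squares viewpoint also shortens the original route, for a reader who
prefers to quote \cite{HS}, \cite{Hoeffding}, and \cite{Arvesen}. What must then be
shown is $\E\,h^2<\infty$. Since
$0\le\|x\|+\|y\|-\|x-y\|\le2\min\{\|x\|,\|y\|\}$, Lemma \ref{lem:ls} with $n=4$ gives
\[
0\le h\le\frac14\sum_{i\ne j}\big(a_{ij}-\|X_i\|-\|X_j\|\big)^2
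\le\sum_{i\ne j}\|X_i\|\,\|X_j\|,
\]
and the right-hand side is square-integrable by independence. This line, which is
close in spirit to the estimates in \cite[Section 3]{Janson}, replaces
\cite[Lemma 2.1]{ERV} and the kernel estimates based on it. It leaves the
probabilistic work to the quoted theorems, whereas Appendix \ref{app:main} does all
of that work.

\appendix
\section{Proofs}\label{app:proofs}

\subsection{The limit theorem}\label{app:main}

\begin{proof}[Proof of Lemma \ref{lem:kernel}]
(i) Fix $y$ and put $\varphi(x)=\|x-y\|-m(x)=\E(\|x-y\|-\|x-X\|)$. The triangle
inequality gives $|\varphi|\le m(y)$. Since $k(x,y)=\varphi(x)-\E\,\varphi(X)$, we
obtain $|k(x,y)|\le2m(y)$, and $k$ is symmetric.

(ii) If $\{i,j\}\ne\{i',j'\}$, then some index belongs to only one of the two pairs.
Integrating over that observation first gives $\E\,w_{ij}w_{i'j'}=0$. Hence
$\E\,w_{i\cdot}^2=(n-1)\E\,w_{12}^2$ and
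$\E\,w_{\cdot\cdot}^2=2n(n-1)\E\,w_{12}^2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:ls}]
The inner product of $B$ with the additive matrix $U=(u_i+u_j)$ is
$2\sum_iu_ib_{i\cdot}$, so a matrix with zero row sums is orthogonal to all additive
matrices. For
\[
u_i=\frac{b_{i\cdot}}{n-2}-\frac{b_{\cdot\cdot}}{2(n-1)(n-2)},
\]
the row sums of $U$ are $(n-2)u_i+\sum_ju_j=b_{i\cdot}$. Therefore $B-U$ has zero row
sums and equals $\widetilde B$, and
$\|\widetilde B\|_F^2=\|B\|_F^2-2\sum_iu_ib_{i\cdot}=Q(B)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Put $g(x)=\E\,k^2(x,X)$, $g_i=g(X_i)$, $\bar g=n^{-1}\sum_ig_i$, and $r=(k^2)^\circ$.
Then $\E\,g(X)=\theta$ and
\begin{equation}\label{eq:split}
k_{ij}^2=g_i+g_j-\theta+r_{ij},\qquad i\ne j.
\end{equation}
Since $k^2(x,y)\le4m(x)m(y)$ and $m(x)\le\|x\|+\E\|X\|$, the function $k^2$ is
square-integrable, and hence so are $g$ and $r$. By Lemma \ref{lem:kernel}(ii) and
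Markov's inequality,
\begin{equation}\label{eq:inputs}
\E\,g^2(X)<\infty,\qquad M_n(r)=o_P(n^{3/2}),\qquad
\sum_{i=1}^n\|X_i\|^2=o_P(n^{3/2}).
\end{equation}
From here on we use only \eqref{eq:inputs} and $\E\|X\|<\infty$.

\medskip\noindent{\it Asymptotic normality.}
Let $K=(k_{ij})$. The matrix $A-K$ is additive, so $\tA=\widetilde K$. Pythagoras'
theorem, \eqref{eq:Q}, and Lemma \ref{lem:kernel}(ii) give the key estimate
\begin{equation}\label{eq:key}
\|K-\tA\|_F^2=\|K\|_F^2-Q(K)\le\frac2{n-2}\sum_{i=1}^nk_{i\cdot}^2=O_P(n).
\end{equation}
Summing \eqref{eq:split} yields
$\|K\|_F^2=n(n-1)(2\bar g-\theta)+r_{\cdot\cdot}$. Therefore
\[
\hV_n^2=\frac{Q(K)}{n(n-3)}=\theta+2(\bar g-\theta)+o_P(n^{-1/2}),
\]
and the classical central limit theorem shows that
$\sqrt n\,(\hV_n^2-\theta)\cid N\big(0,4\Var g(X)\big)$.

To identify the variance, take $n=4$ and fix $X_1=x$, so that
$4h=\|K\|_F^2-\sum_ik_{i\cdot}^2+\frac16k_{\cdot\cdot}^2$. Products of entries at
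distinct pairs still have mean zero, because some index other than $1$ belongs to
only one of the pairs. Hence
$4\,\E h=(1-1+\frac13)\,\E\|K\|_F^2=2g(x)+2\theta$. Thus $h_1=(g-\theta)/2$ and
\begin{equation}\label{eq:gammag}
\gamma=4\Var g(X).
\end{equation}

\medskip\noindent{\it The jackknife.}
Let $R_i=\sum_j\tA_{ij}^2$ and $L_i=\sum_jk_{ij}^2$. Delete row and column $i$ from
$\tA$. The remaining matrix differs from the distance matrix of $\bX_{-i}$ by an
additive matrix. Its squared norm is $\|\tA\|_F^2-2R_i$, its row sums are
$-\tA_{ji}$, $j\neq i$, and its total sum is zero. By Lemma \ref{lem:ls} and
\eqref{eq:Q}, for $n\ge5$,
\[
(n-1)(n-4)\,\hV_{n-1}^2(\bX_{-i})=\|\tA\|_F^2-2R_i-\frac{2R_i}{n-3}.
\]
Consequently,
\begin{equation}\label{eq:jack}
J_n(\hV^2)=\frac{4n^3(n-2)^2}{(n-1)(n-3)^2(n-4)^2}
\bigg[\frac1{n^3}\sum_{i=1}^nR_i^2-\Big(\frac1{n^2}\sum_{i=1}^nR_i\Big)^2\bigg].
\end{equation}
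The prefactor tends to $4$, and $n^{-2}\sum_iR_i=(1-3/n)\hV_n^2\cip\theta$. By
\eqref{eq:gammag}, it remains to prove that $n^{-3}\sum_iR_i^2\cip\E\,g^2(X)$.

Summing \eqref{eq:split} over $j\ne i$ gives
\[
\frac{L_i}n=\frac{n-2}n\,g_i+\Big(\bar g-\frac{n-1}n\,\theta\Big)
+\frac{r_{i\cdot}}n .
\]
By the law of large numbers and \eqref{eq:inputs}, the averages over $i$ of the
squares of these three terms tend in probability to $\E\,g^2(X)$, $0$, and $0$. Hence
$n^{-3}\sum_iL_i^2\cip\E\,g^2(X)$. If $D_i$ is the Euclidean norm of row $i$ of
$K-\tA$, then $|\sqrt{R_i}-\sqrt{L_i}|\le D_i$. The triangle inequality in $\ell^4$
and \eqref{eq:key} now give
\[
\bigg|\Big(\sum_iR_i^2\Big)^{1/4}-\Big(\sum_iL_i^2\Big)^{1/4}\bigg|
\le\Big(\sum_iD_i^4\Big)^{1/4}\le\|K-\tA\|_F=O_P(n^{1/2}).
\]
Dividing by $n^{3/4}$ shows that $n^{-3}\sum_iR_i^2$ has the required limit.

\medskip\noindent{\it The plug-in estimator.}
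By \eqref{eq:estimators}, $\V_n^2-\hV_n^2$ is a linear combination, with nonrandom
coefficients of order $O(1/n)$, of the three statistics
\[
n^{-4}a_{\cdot\cdot}^2\ \le\ n^{-3}\sum_ia_{i\cdot}^2\ \le\ n^{-2}\|A\|_F^2,
\]
which are ordered by the Cauchy--Schwarz inequality. The largest is at most
$4n^{-1}\sum_i\|X_i\|^2=o_P(n^{1/2})$. Hence $\V_n^2-\hV_n^2=o_P(n^{-1/2})$, and the
two estimators have the same limit law.

Each of the three statistics has the form $n^{-d}S$, where $S$ is a sum of nonnegative
terms involving at most four observations each. If deleting $X_i$ lowers $S$ by
$\delta_i$, then $\sum_i\delta_i^2\le(\sum_i\delta_i)^2\le16S^2$. The jackknife
estimator for this statistic is therefore at most $16(n-1)^{1-2d}S^2=o_P(n^2)$. Since
$J_n^{1/2}$ is a seminorm and the coefficients are $O(1/n)$, we obtain
$J_n^{1/2}(\V^2)-J_n^{1/2}(\hV^2)\cip0$. The Studentized limits follow from Slutsky's
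theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sd}]
The limit law follows from
$\sqrt{T_n}-\sqrt\theta=(T_n-\theta)/(\sqrt{T_n}+\sqrt\theta)$. Put
$v_i=T_{n-1}(\bX_{-i})$. Then $v_1\cip\theta$ and
$\max_i(v_i-v_1)^2\le4J_n(T)/(n-1)\cip0$, so $\max_i|v_i-\theta|\cip0$. Therefore
\[
J_n(\sqrt T)=\frac{n-1}n\sum_{i<j}\frac{(v_i-v_j)^2}{(\sqrt{v_i}+\sqrt{v_j})^2}
=\frac{J_n(T)}{4\theta+o_P(1)}\cip\xi ,
\]
and Slutsky's theorem gives the last assertion.
\end{proof}

\subsection{The complements}

\begin{proof}[Proof of Theorem \ref{th:43}]
It suffices to verify the three statements in \eqref{eq:inputs}. Put
$c=\E\,m^{4/3}(X)<\infty$. By Lemma \ref{lem:kernel}(i),
$k^2(x,y)\le4\,m^{2/3}(x)\,m^{4/3}(y)$. Hence $g\le4c\,m^{2/3}$ and
$\E\,g^2(X)\le16c^3$.

Next, write $k^2=v+w$, where $v=k^2\one\{k^2\le n^{3/2}\}$. Then
$M_n(r)\le M_n(v^\circ)+M_n(w^\circ)$. Centering multiplies the $L^1$ and $L^2$ norms
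by at most $4$. Lemma \ref{lem:kernel}(ii) for $v^\circ$ and the bound
$M_n(w^\circ)\le2\sum_{i,j}|w^\circ_{ij}|$ thus give
\[
n^{-3/2}\,\E\,M_n(r)\le4\sqrt3\,\big(\E[n^{-1}v_{12}^2]\big)^{1/2}
+8\,\E[n^{1/2}w_{12}].
\]
Both $n^{-1}v_{12}^2$ and $n^{1/2}w_{12}$ tend to zero pointwise. Both are dominated
by $|k_{12}|^{8/3}\le(4m(X_1)m(X_2))^{4/3}$, which is integrable. Hence
$M_n(r)=o_P(n^{3/2})$.

Finally, the variables $Y_i=\|X_i\|^{4/3}$ are i.i.d.\ and integrable, so
$\PP(\max_{i\le n}Y_i>\varepsilon n)\le n\PP(Y_1>\varepsilon n)\to0$ for every
$\varepsilon>0$. Thus
$\sum_i\|X_i\|^2\le(\max_iY_i)^{1/2}\sum_iY_i=o_P(n^{3/2})$.
\end{proof}

\begin{proof}[Proof of Example \ref{ex:pareto}]
For $x,y\ge1$ we have $|x-y|=x+y-2\min(x,y)$ and $0\le\E\min(x,X)\le\E X=4$. Hence
$k(x,y)+2\min(x,y)$ is bounded. For all large $x$ it follows that $|k(x,y)|\ge x$
whenever $y>x$, so that $g(x)\ge x^2\,\PP(X>x)=x^{2/3}$. As $\E X^{4/3}=\infty$, we
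obtain $\Var g(X)=\infty$. The derivation of \eqref{eq:gammag} used only first
moments, so $\gamma=\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:onedim}]
Put $\eta_t(x)=\one\{x\le t\}-F(t)$, so that $|\eta_t|\le1$, $\E\,\eta_t(X)=0$, and
$\int|\eta_t(x)|\dd t=m(x)$. Centering the identity
$|x-y|=\int(\eta_t(x)-\eta_t(y))^2\dd t$ leaves only the cross term:
\[
k(x,y)=-2\int\eta_t(x)\,\eta_t(y)\dd t .
\]
Since $\big(\int|\eta_t(x)\eta_t(y)|\dd t\big)^2\le m(x)m(y)$, Fubini's theorem gives
$\theta=4\iint(\E\,\eta_s(X)\eta_t(X))^2\dd s\dd t$. For $s<t$ the inner expectation is
$F(s)\bar F(t)$, which proves the first equality in \eqref{eq:rep1}. The second follows
from
\[
(b-a)^2=2\iint_{s<t}\one\{a\le s,\ t<b\}\dd s\dd t,\qquad a\le b,
\]
and $\PP(X_{2:4}\le s,\ t<X_{3:4})=6F^2(s)\bar F^2(t)$. The same identity, applied to
$X_{1:2}$ and $X_{2:2}$, gives $\Var(X)=2\iint_{s<t}F(s)\bar F(t)\dd s\dd t$. As
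$F(s)\bar F(t)\le\frac14$ for $s<t$, we obtain $\theta\le\Var(X)$.

Squaring $\Delta(X)=2\int F(t)\bar F(t)\dd t$ and subtracting \eqref{eq:rep1} yields
\[
\Delta^2(X)-\theta=8\iint_{s<t}F(s)\big(F(t)-F(s)\big)\bar F(t)\dd s\dd t
=8\iint\PP(X'\le s<X\le t<X'')\dd s\dd t .
\]
The last integral is $\E[(X-X')_+(X''-X)_+]$. The sum of this product over the six
permutations of three observations is the product of their two spacings, also when
there are ties. This proves \eqref{eq:rep2}, and hence $\theta\le\Delta^2(X)$.

Nonnegativity and $\V(a+bX)=|b|\V(X)$ are clear from \eqref{eq:rep1}. If
$U_{2:4}\le U_{3:4}$ are the middle order statistics of four independent uniform
variables on $(0,1)$, then \eqref{eq:rep1} reads
$\V^2(X)=\frac23\,\E\big[(F^{-1}(U_{3:4})-F^{-1}(U_{2:4}))^2\big]$. Under the stated
condition, the integrand does not decrease when $F$ is replaced by $G$.
\end{proof}

\end{document}
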